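\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}{Result}

\title{Matrix hypercontractivity over large alphabets:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the hypercontractive inequality of
Arunachalam and Doriguello (ToCT'24) for matrix-valued functions on $\Z_r^n$.
Their argument makes repeated use of a strong form of the $2$-uniform convexity
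inequality of Ball, Carlen, and Lieb (Inventiones Mathematicae'94). Ours starts
from a scalar Taylor estimate, completes a square, and treats all the Fourier
coefficients of a coordinate at once. It uses neither derivatives of matrix
functions nor complex interpolation, and it yields the Ball--Carlen--Lieb
inequality as the case $r=2$, $n=1$. It also extends the admissible noise to
$\rho^2\leq(p-1)(r-1)^{1-2/p}$, which has the optimal order in $r$ for every
fixed $p\in(1,2]$.
\end{abstract}

\section{Introduction}

In this paper we revisit \emph{hypercontractivity} for functions that take
\emph{matrix values} and are defined over a \emph{large alphabet}.

The inequality of Bonami and Beckner~\cite{Bon70,Bec75} bounds a damped sum of
the squared Fourier coefficients of $f:\{0,1\}^n\to\R$ in terms of the $p$-norm
of $f$. Ben-Aroya, Regev, and de Wolf~\cite{BRW08} extended it to matrices under
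Schatten norms. Arunachalam and Doriguello~\cite{AD24} then replaced $\{0,1\}$
by $\Z_r$ and deduced quantum lower bounds for Hidden Hypermatching and for
streaming algorithms for Unique Games. Both extensions import their hardest step
from the work of Ball, Carlen, and Lieb~\cite{BCL94} on trace norms, and the
second needs a further argument to pass from two matrices to $r$ of them. This
suggests a question: \emph{can the inequality over $\Z_r$ be proven directly,
from scalar estimates and linear algebra?}

\subsection{Our results}

We show that it can. For an integer $r\geq2$ and $p\in[1,2]$, let
\begin{equation}\label{eq:constants}
  \kappa\triangleq(p-1)(r-1)^{1-2/p},\qquad
  \zeta\triangleq\frac{(p-1)(1-(p-1)^{r-1})}{(r-1)(2-p)}
  =\frac{p-1}{r-1}\sum_{k=0}^{r-2}(p-1)^k,
\end{equation}
where the last expression defines $\zeta$ at $p=2$.

\begin{result}[Theorem~\ref{thm:main} and Corollary~\ref{cor:AD}]\label{res:main}
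If $f:\Z_r^n\to\C^{m\times m}$ and $0\leq\rho\leq\sqrt{\kappa}$, then
\begin{equation}\label{eq:main}
  \Bigg(\sum_{S\in\Z_r^n}\rho^{2|S|}\|\widehat f(S)\|_p^2\Bigg)^{1/2}
  \leq\Bigg(\frac1{r^n}\sum_{x\in\Z_r^n}\|f(x)\|_p^p\Bigg)^{1/p}.
\end{equation}
Moreover, $\zeta\leq\kappa$.
\end{result}

The main theorem of~\cite[Result~1]{AD24} is \eqref{eq:main} for
$0\leq\rho\leq\sqrt\zeta$, so it is contained in Result~\ref{res:main}. The same
goes for their $r$-matrix version of $2$-uniform
convexity~\cite[Result~2]{AD24}, which is the case $n=1$. For fixed $p\in(1,2)$,
the constant $\zeta$ decays like $1/r$, whereas $\kappa$ decays at the slowest
possible rate (Remark~\ref{rem:scalar}).

\subsection{Matrix hypercontractive inequality: old and new proofs}

\paragraph{Earlier proofs.}
The existing route to \eqref{eq:main} has three stages.

\emph{(i)} One shows that $\|Y+H\|_p^2\geq\|Y\|_p^2+(p-1)\|H\|_p^2$ whenever the
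derivative of the norm at $Y$ vanishes in the direction $H$. Ball, Carlen, and
Lieb~\cite{BCL94} differentiate $\Tr|Y+tH|^p$ twice, reduce to positive
matrices, and reduce again to commuting ones. Ricard and Xu~\cite{RX16} adapted
this argument to von Neumann algebras, and H.~Zhang~\cite{Zha20} recast it in
terms of monotone metrics. The simplest proof we know, and the one closest to
ours, is due to Z.~Xu and T.~Zhang~\cite[Section~2]{XZ26}. They bound the
Hessian from below by a weighted Frobenius norm, compare that norm with
$\|H\|_p$ by complex interpolation, and handle singular matrices by a
regularization.

\emph{(ii)} For $n=1$, Arunachalam and Doriguello~\cite{AD24} apply \emph{(i)}
$r-1$ times, removing one Fourier coefficient each time, and average over all
$(r-1)!$ orders of removal.

\emph{(iii)} An induction based on Minkowski's inequality gives general
$n$~\cite{BRW08,AD24}.

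\paragraph{Our proof.}
We do not go through \emph{(i)}. We expand $f(x)$ in its own eigenbasis on the
left and in that of its mean on the right. A scalar Taylor estimate then applies
entry by entry, and completing a square turns it into a trace inequality with a
free test matrix (Lemma~\ref{lem:trace}). A single test matrix, built from the
singular vectors of all the nonconstant Fourier coefficients, proves the case
$n=1$. In place of \emph{(ii)} there is only the observation that
$(K_1+\dots+K_{r-1})^2\preceq(r-1)(K_1^2+\dots+K_{r-1}^2)$ for Hermitian
matrices. Finally, we put the other coordinates along a block diagonal, which
removes Minkowski's inequality from \emph{(iii)}.

\paragraph{Sources of the ideas.}
Weights of the form $(|\alpha|^p+|\beta|^p)^{1-2/p}$, and the plan of passing
through a weighted Frobenius norm, appear in~\cite{XZ26}. Our coefficients $1/3$
and $2/3$ are modelled on the classical proof of Pinsker's inequality
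(see~\cite{Kem69}). The use of two eigenbases is the usual proof of Klein's
inequality (see~\cite{Car10}). Completing a square under a resolvent integral is
a standard device, used for instance in Kosaki's formula for relative
entropy~\cite{Kos86}. Hermitian dilations are used in~\cite{BCL94}, and our
induction is the iteration behind~\cite[Corollary~4]{RX16}. The constant
$\kappa$ can also be reached by combining~\cite[Theorem~1]{RX16} with the
Hausdorff--Young inequality for Schatten classes. Our contribution is the direct
argument, which relies on none of these theorems.

\subsection{Future work}

\emph{The optimal noise.} For real-valued functions the largest admissible
$\rho$ is known exactly~\cite{LO00,Wol07}. We do not know whether the same value
works for matrices when $r\geq3$.

\section{Preliminaries}

We write $[n]\triangleq\{1,\dots,n\}$ and $\omega_r\triangleq e^{2\pi i/r}$, and
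we take $0^0=1$. The number of nonzero entries of $S\in\Z_r^n$ is $|S|$. For a
matrix $A$, let $|A|\triangleq(A^\dagger A)^{1/2}$ and
$\|A\|_p\triangleq(\Tr|A|^p)^{1/p}$. The notation $A\preceq B$ means that $B-A$
is positive semi-definite. Expectations are over a uniformly random $x$. For
$f:\Z_r^n\to\C^{m\times m}$ we set
\[
  \widehat f(S)\triangleq\Exp_x\big[f(x)\omega_r^{-S\cdot x}\big],\qquad
  \|f\|_{L_p}\triangleq\Big(\Exp_x\|f(x)\|_p^p\Big)^{1/p},
\]
so that $f(x)=\sum_S\widehat f(S)\omega_r^{S\cdot x}$. We need two elementary
facts.

\begin{fact}\label{fact:dilation}
For $A\in\C^{m\times m}$, let
$\D(A)\triangleq\left[\begin{smallmatrix}0&A\\A^\dagger&0\end{smallmatrix}\right]$,
and let $\tau\triangleq\frac12\Tr$. The map $\D$ is real-linear, its values are
Hermitian, and
\[
  \D(A)\D(B)=AB^\dagger\oplus A^\dagger B,\qquad
  \tau\big(\D(A)\D(B)\big)=\operatorname{Re}\Tr(A^\dagger B),\qquad
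  \tau\big(|\D(A)|^p\big)=\|A\|_p^p.
\]
\end{fact}
The first identity is block multiplication, and it implies the other two.

\begin{fact}\label{fact:integral}
For each $\gamma\in(0,1)$ there is a positive measure $\mu$ on $(0,\infty)$ with
\[
  w^{-\gamma}=\int_0^\infty\frac{d\mu(\lambda)}{w+\lambda}
  \qquad\text{for all }w>0.
\]
\end{fact}
Indeed, the substitution $\lambda=wu$ shows that a constant multiple of
$\lambda^{-\gamma}\,d\lambda$ works.

\section{Hypercontractive Inequality}

We treat one variable in Section~\ref{sec:one} and any number of variables in
Section~\ref{sec:many}. Throughout, $\gamma\triangleq2/p-1$, so that
$\kappa=(p-1)(r-1)^{-\gamma}$.

\subsection{The inequality for $r$ matrices}\label{sec:one}

In the two lemmas below, $p\in(1,2)$, so $\gamma\in(0,1)$, and
$\phi(t)\triangleq|t|^p$. We begin with real numbers.

\begin{lemma}\label{lem:scalar}
For $\alpha,\beta\in\R$ with $\beta\neq0$, and for $a\geq b>0$,
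\begin{align}
  \phi(\alpha)-\phi(\beta)-\phi'(\beta)(\alpha-\beta)
  &\geq\frac{p(p-1)}2(\alpha-\beta)^2
    \left(\frac{|\alpha|^p+2|\beta|^p}3\right)^{-\gamma},\label{eq:taylor}\\
  a^{2/p}-b^{2/p}
  &\geq\frac2p(a-b)\left(\frac{a+2b}3\right)^{\gamma}.\label{eq:root}
\end{align}
\end{lemma}
\begin{proof}
The function $\phi'$ is absolutely continuous, and
$\phi''=p(p-1)\phi^{-\gamma}$ away from $0$. By Taylor's formula, the left-hand
side of \eqref{eq:taylor} equals
\[
  \frac{p(p-1)}2(\alpha-\beta)^2\int_0^1
  \phi\big(s\alpha+(1-s)\beta\big)^{-\gamma}\,2(1-s)\,ds.
\]
Now use $\phi(s\alpha+(1-s)\beta)\leq s|\alpha|^p+(1-s)|\beta|^p$, followed by
Jensen's inequality for the convex function $w\mapsto w^{-\gamma}$. Since the
probability density $2(1-s)$ has mean $1/3$, this gives \eqref{eq:taylor}.

For \eqref{eq:root}, let $c\triangleq(a+2b)/3$ and
$\theta\triangleq b/c\in(0,1]$. Then $b+s(a-b)=c\,(\theta+(1-\theta)3s)$, so the
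concavity of $w\mapsto w^\gamma$ gives
\[
  a^{2/p}-b^{2/p}=\frac2p(a-b)\int_0^1\big(b+s(a-b)\big)^\gamma ds
  \geq\frac2p(a-b)\,c^\gamma\left(\theta+(1-\theta)\frac{3^\gamma}{1+\gamma}\right).
\]
The last factor is at least $1$, because $3^\gamma\geq e^\gamma\geq1+\gamma$.
\end{proof}

Next we lift \eqref{eq:taylor} to matrices.

\begin{lemma}\label{lem:trace}
Let $X,Y$ be Hermitian matrices with $Y$ invertible. Put $H\triangleq X-Y$ and
$W\triangleq\frac13(|X|^p+2|Y|^p)$. Then, with $\mu$ as in
Fact~\ref{fact:integral},
\[
  \Tr\big[|X|^p-|Y|^p-\phi'(Y)H\big]\geq\frac{p(p-1)}2\int_0^\infty
  \sup_{K=K^\dagger}\Tr\big[2KH-(W+\lambda I)K^2\big]\,d\mu(\lambda).
\]
\end{lemma}
\begin{proof}
Take orthonormal eigenbases $Xe_i=\alpha_ie_i$ and $Ye'_j=\beta_je'_j$. For any
matrix $B$, write $B_{ij}\triangleq e_i^\dagger Be'_j$, and let
$w_{ij}\triangleq\frac13(|\alpha_i|^p+2|\beta_j|^p)>0$. We have
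$H_{ij}=(\alpha_i-\beta_j)e_i^\dagger e'_j$, and
$\Tr[g(X)h(Y)]=\sum_{i,j}g(\alpha_i)h(\beta_j)|e_i^\dagger e'_j|^2$ for all
functions $g,h$. Apply \eqref{eq:taylor} to $(\alpha_i,\beta_j)$, multiply by
$|e_i^\dagger e'_j|^2$, and sum over $i,j$. This gives
\[
  \Tr\big[|X|^p-|Y|^p-\phi'(Y)H\big]
  \geq\frac{p(p-1)}2\sum_{i,j}\frac{|H_{ij}|^2}{w_{ij}^\gamma}
  =\frac{p(p-1)}2\int_0^\infty\sum_{i,j}
   \frac{|H_{ij}|^2}{w_{ij}+\lambda}\,d\mu(\lambda).
\]
For Hermitian $K$, expanding $|H_{ij}-(w_{ij}+\lambda)K_{ij}|^2\geq0$ yields
\[
  \sum_{i,j}\frac{|H_{ij}|^2}{w_{ij}+\lambda}
  \geq\sum_{i,j}\Big(2\operatorname{Re}\big(\overline{K_{ij}}H_{ij}\big)
    -(w_{ij}+\lambda)|K_{ij}|^2\Big)
  =\Tr\big[2KH-(W+\lambda I)K^2\big],
\]
where the equality uses $\sum_j|K_{ij}|^2=e_i^\dagger K^2e_i$ and
$\sum_i|K_{ij}|^2=(e'_j)^\dagger K^2e'_j$.
\end{proof}

It remains to choose the test matrix $K$.

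\begin{theorem}\label{thm:one}
Let $r\geq2$, $p\in[1,2]$, and $A_0,\dots,A_{r-1}\in\C^{m\times m}$. Then
\[
  \Bigg(\frac1r\sum_{x\in\Z_r}\Bigg\|\sum_{k=0}^{r-1}\omega_r^{kx}A_k\Bigg\|_p^p
  \Bigg)^{2/p}\geq\|A_0\|_p^2+\kappa\sum_{k=1}^{r-1}\|A_k\|_p^2.
\]
\end{theorem}
For $r=2$ we have $\kappa=p-1$, and this is the inequality of Ball, Carlen, and
Lieb~\cite[Theorem~1]{BCL94}.
\begin{proof}
By continuity we may assume that $p\in(1,2)$ and that $A_0$ is invertible. Let
$X(x)\triangleq\D\big(\sum_{k=0}^{r-1}\omega_r^{kx}A_k\big)$ and
$Y\triangleq\D(A_0)$, and define $H(x)$ and $W(x)$ from them as in
Lemma~\ref{lem:trace}. Then $\Exp_xH=0$, and each $W(x)$ is positive definite.
Put
\[
  a\triangleq\Exp_x\tau(|X|^p),\qquad b\triangleq\tau(|Y|^p),\qquad
  c\triangleq\Exp_x\tau(W)=\frac{a+2b}3.
\]
By Fact~\ref{fact:dilation}, we must show that
$a^{2/p}-b^{2/p}\geq\kappa\sum_{k=1}^{r-1}\|A_k\|_p^2$.

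From now on $k\in[r-1]$ and $\ell\in[m]$. Take full singular value
decompositions $A_k=\sum_\ell\sigma_{k\ell}u_{k\ell}v_{k\ell}^\dagger$ and define
\[
  E_{k\ell}(x)\triangleq\D\big(\omega_r^{kx}u_{k\ell}v_{k\ell}^\dagger\big),\qquad
  P_{k\ell}\triangleq u_{k\ell}u_{k\ell}^\dagger\oplus v_{k\ell}v_{k\ell}^\dagger,
  \qquad d_{k\ell}\triangleq(r-1)\Exp_x\tau(WP_{k\ell})>0.
\]
Thus $H=\sum_{k,\ell}\sigma_{k\ell}E_{k\ell}$, and $\sum_\ell d_{k\ell}=(r-1)c$
because $\sum_\ell P_{k\ell}=I$. Fact~\ref{fact:dilation} and the orthogonality
of the characters give
\begin{equation}\label{eq:orth}
  \Exp_x\tau(E_{k\ell}E_{k'\ell'})=\delta_{kk'}\delta_{\ell\ell'},\qquad
  E_{k\ell}(x)E_{k\ell'}(x)=\delta_{\ell\ell'}P_{k\ell}.
\end{equation}

Fix $\lambda>0$ and let
$t_{k\ell}\triangleq\sigma_{k\ell}/(d_{k\ell}+\lambda)$. Our test matrix is
$K(x)\triangleq\sum_kK_k(x)$, where
$K_k(x)\triangleq\sum_\ell t_{k\ell}E_{k\ell}(x)$. By the second identity in
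\eqref{eq:orth},
\[
  K^2\preceq K^2+\sum_{k<k'}(K_k-K_{k'})^2
  =(r-1)\sum_kK_k^2=(r-1)\sum_{k,\ell}t_{k\ell}^2P_{k\ell}.
\]
Hence $\Exp_x\tau(WK^2)\leq\sum_{k,\ell}d_{k\ell}t_{k\ell}^2$. Together with the
first identity in \eqref{eq:orth}, this shows that
\[
  \Exp_x\tau\big[2KH-(W+\lambda I)K^2\big]
  \geq\sum_{k,\ell}\big(2t_{k\ell}\sigma_{k\ell}
     -(d_{k\ell}+\lambda)t_{k\ell}^2\big)
  =\sum_{k,\ell}\frac{\sigma_{k\ell}^2}{d_{k\ell}+\lambda}.
\]
Now divide Lemma~\ref{lem:trace} by $2$ and average it over $x$. The term
$\phi'(Y)H$ has mean zero, so Fact~\ref{fact:integral} gives
\begin{equation}\label{eq:gap}
  a-b\geq\frac{p(p-1)}2\sum_{k,\ell}\frac{\sigma_{k\ell}^2}{d_{k\ell}^\gamma}
  \geq\frac{p(p-1)}{2(r-1)^\gamma c^\gamma}\sum_k\|A_k\|_p^2.
\end{equation}
The last step is H\"older's inequality with exponents $2/p$ and $2/(2-p)$, in
the form
\[
  \Big(\sum_\ell\sigma_{k\ell}^p\Big)^{2/p}
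  \leq\Big(\sum_\ell\sigma_{k\ell}^2d_{k\ell}^{-\gamma}\Big)
      \Big(\sum_\ell d_{k\ell}\Big)^\gamma.
\]
In particular $a\geq b>0$, and \eqref{eq:root} and \eqref{eq:gap} combine to
give
\[
  a^{2/p}-b^{2/p}\geq\frac2p(a-b)c^\gamma\geq\kappa\sum_k\|A_k\|_p^2.\qedhere
\]
\end{proof}

\subsection{From one variable to $\Z_r^n$}\label{sec:many}

Theorem~\ref{thm:one} holds for matrices of every size, so the remaining
variables can be absorbed into the matrices.

\begin{theorem}\label{thm:main}
Let $r\geq2$ and $p\in[1,2]$. Every $f:\Z_r^n\to\C^{m\times m}$ satisfies
\[
  \sum_{S\in\Z_r^n}\kappa^{|S|}\|\widehat f(S)\|_p^2\leq\|f\|_{L_p}^2.
\]
Consequently, \eqref{eq:main} holds for all $0\leq\rho\leq\sqrt\kappa$.
\end{theorem}
\begin{proof}
We use induction on $n$; for $n=0$ the two sides are equal. For $n\geq1$, write
$f(y,x)=\sum_{k\in\Z_r}\omega_r^{kx}f_k(y)$ with $y\in\Z_r^{n-1}$ and
$x\in\Z_r$, so that $\widehat{f_k}(T)=\widehat f(T,k)$. The block-diagonal
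matrices $A_k\triangleq r^{-(n-1)/p}\bigoplus_yf_k(y)$ satisfy
$\|A_k\|_p=\|f_k\|_{L_p}$ and
$\Exp_x\|\sum_k\omega_r^{kx}A_k\|_p^p=\|f\|_{L_p}^p$. By Theorem~\ref{thm:one}
and then the induction hypothesis,
\[
  \|f\|_{L_p}^2\geq\sum_{k\in\Z_r}\kappa^{|k|}\|f_k\|_{L_p}^2
  \geq\sum_{k\in\Z_r}\sum_{T\in\Z_r^{n-1}}\kappa^{|k|+|T|}\|\widehat f(T,k)\|_p^2,
\]
where $|k|\in\{0,1\}$ is the Hamming weight of $k$.
\end{proof}

To recover the theorem of Arunachalam and Doriguello, we compare the two
constants in \eqref{eq:constants}.

\begin{corollary}\label{cor:AD}
We have $\zeta\leq\kappa$. Hence \eqref{eq:main} holds for all
$0\leq\rho\leq\sqrt\zeta$.
\end{corollary}
\begin{proof}
Since $\gamma\in[0,1]$, we have $2^\gamma\leq1+\gamma$. For $k\geq1$, using also
$k+1\leq2^k$,
\[
  (p-1)^k=\left(\frac{1-\gamma}{1+\gamma}\right)^k
  \leq\frac{1-\gamma}{2^{k\gamma}}\leq\frac{1-\gamma}{(k+1)^\gamma}
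  \leq(k+1)^{1-\gamma}-k^{1-\gamma},
\]
the last step by the mean value theorem. Summing over $1\leq k\leq r-2$ and
adding $1$ gives $\sum_{k=0}^{r-2}(p-1)^k\leq(r-1)^{1-\gamma}$. Multiply by
$(p-1)/(r-1)$.
\end{proof}

\begin{remark}[Comparison with scalar functions]\label{rem:scalar}
Take $m=n=1$, $f(0)=r$, and $f(x)=0$ for $x\neq0$. All the Fourier coefficients
equal $1$, so \eqref{eq:main} forces
$1+(r-1)\rho^2\leq r^{1-\gamma}\leq1+(r-1)^{1-\gamma}$, that is,
$\rho^2\leq(r-1)^{-\gamma}$. For $p\in(1,2]$, the constant $\kappa$ is therefore
at least $p-1$ times the best possible one, whatever the size of the alphabet.
\end{remark}

\end{document}
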